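\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\dP}{{\mathbb P}}
\newcommand{\dC}{{\mathbb C}}
\newcommand{\dR}{{\mathbb R}}
\newcommand{\dQ}{{\mathbb Q}}
\newcommand{\dZ}{{\mathbb Z}}
\newcommand{\dF}{{\mathbb F}}

\begin{document}

\title{A Septic with 100 Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a surface of degree $7$ in $\dP^3(\dC)$ whose singularities are
exactly $100$ nodes. It is defined over $\dQ(\sqrt[3]{7})$ and has the symmetry
of a regular heptagon. Each of its mirror planes cuts it in a nodal cubic and a
three-nodal quartic. This exceeds the record of $99$ nodes set by Labs in 2004,
so that the largest number $\mu(7)$ of nodes of a septic satisfies
$100\le\mu(7)\le104$. We also prove that the example is optimal for its
symmetry: no nodal septic with a projective automorphism of order $7$ has more
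than $100$ nodes.
\end{abstract}

\maketitle

\section*{Introduction}

A curve or surface is called \emph{nodal} if all its singularities are nodes,
i.e.\ ordinary double points. Let $\mu(d)$ be the largest number of nodes of a
nodal surface of degree $d$ in $\dP^3(\dC)$. Degree $7$ is the first one in
which this number is unknown. The bounds available so far are the following
(see \cite{kurz} for a recent account):
\begin{center}
\begin{tabular}{|r|c|c|c|c|c|c|}
\hline
$d$ & 2 & 3 & 4 & 5 & 6 & 7\\
\hline\hline
lower bound & 1 & 4 & 16 & 31 & 65 & 99\\
\hline
upper bound & 1 & 4 & 16 & 31 & 65 & 104\\
\hline
\end{tabular}
\end{center}
Our main result, theorem \ref{thm100}, is an explicit surface which gives
\begin{equation}\label{mu7}
\mu(7)\ge100.
\end{equation}

The upper bounds for $d=5,6,7$ are due to Beauville \cite{beauville}, Jaffe and
Ruberman \cite{jr}, and Varchenko \cite{varchenko}, respectively. The sextic
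with $65$ nodes is Barth's \cite{barth}. In degree $7$, Chmutov \cite{chmutov}
obtained $93$ nodes. Labs \cite{labs} then found a septic with $99$ nodes, all
of them real, by searching a family of surfaces with dihedral symmetry over
small prime fields. His surface acquires a hundredth node in characteristic $5$,
but to our knowledge no septic with $100$ nodes was known in characteristic
zero.

We use the same dihedral group $D_7$ as Labs. From Endra\ss{} \cite{endrass} and
Labs we also take the idea of reading off the singularities from the curve in a
mirror plane. In Labs's example this curve splits into a line and a sextic. We
work in a different family, in which it splits into a cubic and a quartic, and
we find a member for which both components are rational. The calculations are
short enough to be checked by hand.

Theorem \ref{thmopt} shows that a symmetry of order $7$ cannot lead to more than
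$100$ nodes. We do not determine $\mu(7)$ itself, and we do not improve the
record of $99$ for \emph{real} nodes.

\section{A Family of Dihedral Septics}\label{secFamily}

In this section the ground field is $\dC$ or $\overline{\dF}_{11}$. Let
$a,b,e,\sigma,\rho$ be constants with $e\rho\ne0$, and put
$$l:=az+bw,\qquad m:=\frac{\sigma w-z}{\rho}.$$
With a further variable $r$ of degree $2$ we define
\begin{equation}\label{eqnforms}
\begin{aligned}
Q&:=r-zw, &\qquad B_1&:=w^3+mQ,\\
A_0&:=z^3+lQ, & B_0&:=r^2+rzw+z^2w^2-lw^3-mA_0.
\end{aligned}
\end{equation}
Since $Q\cdot(r^2+rzw+z^2w^2)=r^3-z^3w^3$, these forms satisfy
\begin{equation}\label{eqnkey}
QB_0+A_0B_1=r^3.
\end{equation}
Let $F(r,z,w):=A_0B_0+e^2rQB_1$. Our surfaces are given by
\begin{equation}\label{eqnS}
S:=F(x^2+y^2,z,w)-e\,\big(x^7-21x^5y^2+35x^3y^4-7xy^6\big).
\end{equation}
In the coordinates $\xi=x+iy$, $\eta=x-iy$ this reads
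$S=F(\xi\eta,z,w)-\frac e2(\xi^7+\eta^7)$. So $S$ is invariant under the
reflection $y\mapsto-y$ and under the rotation
$(\xi,\eta)\mapsto(\zeta\xi,\zeta^{-1}\eta)$, where $\zeta$ is a primitive
seventh root of unity.

On the mirror plane $\{y=0\}$ we have $r=x^2$. By (\ref{eqnkey}), the plane
septic $G:=S|_{y=0}=F(x^2,z,w)-ex^7$ is the product of a cubic and a quartic:
$$G=A\cdot B,\qquad A:=A_0-exQ,\qquad B:=B_0-exB_1.$$
We shall need two other expressions for the quartic. With $n:=l+ex$,
\begin{align}
B&=x^4+(zw-mn)\,x^2+(w^2-mz)(z^2-nw),\label{eqnB}\\
QB&=x^6-(A+2exQ)\,B_1.\label{eqnQB}
\end{align}
On the axis $\{x=0\}$ we find $A=z(z^2-lw)$ and $B=(w^2-mz)(z^2-lw)$. This leads
to the following open condition:
\begin{equation}\label{eqnstar}
z\,(z^2-lw)\,(w^2-mz)\ \text{ has five distinct zeros in }\dP^1.
\end{equation}

\begin{Lem}\label{lemirr}
If (\ref{eqnstar}) holds, then $A$ and $B$ are irreducible, and $G$ has exactly
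two singular points on the axis.
\end{Lem}
\begin{proof}
The two zeros of $z^2-lw$ lie on both $A$ and $B$, so they are singular points
of $G$. The other three zeros of $G|_{x=0}$ are simple. At each of them $G$ is
smooth and transversal to the axis.

Write $C^-$ for the image of a curve $C$ under $x\mapsto-x$. We have
$G^-=G+2ex^7$. Hence $G$ and $G^-$ have no common component, and they meet with
multiplicity $7$ at each of the three simple zeros. If an irreducible component
$C$ of $G$ contains $k$ of these points, then B\'ezout's theorem for $C$ and
$C^-$ gives $(\deg C)^2\ge7k$. Thus $\deg C\ge3$ if $k=1$, and $\deg C\ge4$ if
$k=2$. The cubic $A$ contains one of the three points and the quartic $B$
contains the other two, so both are irreducible.
\end{proof}

\section{From the Plane Curve to the Surface}

The next lemma is a version of the reduction used in \cite{endrass} and
\cite[lemma~1]{labs}. We include a proof for our family.

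\begin{Lem}\label{lemred}
Suppose that the complex plane curve $G$ is nodal, with $N$ nodes off the axis
and $j$ nodes on it. Then the surface $S$ is nodal and has exactly $7N+j$ nodes.
\end{Lem}
\begin{proof}
We have $\xi\,\partial_\xi S-\eta\,\partial_\eta S=-\frac{7e}2(\xi^7-\eta^7)$.
So every singular point of $S$ lies on one of the seven planes
$\xi=\zeta^k\eta$. The rotation permutes these planes transitively, any two of
them meet in the axis $\{x=y=0\}$, and one of them is $\{y=0\}$. As $S$ is even
in $y$, its singular points on $\{y=0\}$ are exactly those of $G$. This gives
$7N+j$ singular points.

At a node of $G$, the $4\times4$ Hessian matrix of $S$ is block diagonal. One
block is the Hessian matrix of $G$, which has rank $2$. The other one is the
entry $S_{yy}=2F_r+42ex^5$, and we have to show that it is not zero.

If $x\ne0$, then $0=G_x=2xF_r-7ex^6$ gives $S_{yy}=49ex^5\ne0$. If $x=0$, then
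$S_{yy}=2F_r=G_{xx}$ and $G_{xz}=G_{xw}=0$. By Euler's relation the
$(z,w)$-block of the Hessian matrix of $G$ has rank at most $1$ at this point.
Hence $G_{xx}\ne0$.
\end{proof}

Our aim is therefore a nodal curve $G$ which satisfies (\ref{eqnstar}) and whose
two components are rational. Such a curve has $12+1+3=16$ nodes, two of them on
the axis.

\section{A $1$-parameter Family of Rational Quartics}

For $T\in\dC\setminus\{0,1,9\}$ we choose the constants as follows:
\begin{equation}\label{eqnT}
\begin{gathered}
\sigma=\tfrac23\,(T^2-6T-3),\qquad \rho=\tfrac19\,(T-1)^3(T-9),\qquad e=8T,\\
a=\sigma+\frac{8T}{T-9},\qquad b=-\rho-\frac{4T\,(16T+9\sigma)}{9\,(T-9)}.
\end{gathered}
\end{equation}

\begin{Lem}\label{lemrat}
For the constants (\ref{eqnT}) there is a non-constant morphism from $\dP^1$ to
the curve $B=0$. In particular, $B$ is rational if it is irreducible.
\end{Lem}
\begin{proof}
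We first rewrite $B$. Choose $\tau$ with $\tau^2=T$ and put
$$\gamma_1:=\tfrac13(\tau+1)^3(\tau-3),\qquad
\gamma_2:=\tfrac13(\tau-1)^3(\tau+3).$$
Then $\gamma_1+\gamma_2=\sigma$, $\gamma_1\gamma_2=\rho$ and
$\gamma_2-\gamma_1=\frac{16}3\tau\ne0$. So $x$ and
$$v_1:=\frac{z-\gamma_2w}{\gamma_1},\qquad v_2:=\frac{z-\gamma_1w}{\gamma_2}$$
are coordinates on the plane. Put $X_i:=x^2+\gamma_iv_1v_2$ and
$n_0:=\sigma z-\rho w$. We have
$$w^2-mz=v_1v_2,\qquad zw-mn_0=\sigma v_1v_2,\qquad z^2-n_0w=\rho\,v_1v_2,$$
and $B_1=mx^2+wv_1v_2$. Thus (\ref{eqnB}) becomes $B=X_1X_2-(n-n_0)B_1$.

From $v_2-v_1=\frac{16}3\tau m$ and $\gamma_2v_2-\gamma_1v_1=\frac{16}3\tau w$
we get $v_2X_2-v_1X_1=\frac{16}3\tau B_1$. Moreover, the linear form
$$h:=(\tau+1)^3v_1-(\tau-1)^3v_2+18x=\frac{18z-(16T+9\sigma)w}{T-9}+18x$$
satisfies $n-n_0=\frac49Th$, by the choice of $a$, $b$ and $e$. Hence
\begin{equation}\label{eqnBX}
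B=X_1X_2-\frac{\tau}{12}\,h\,(v_2X_2-v_1X_1).
\end{equation}

Now consider five quadratic polynomials in a variable $t$:
\begin{align*}
q&:=(\tau+3)+6t+3(\tau-3)t^2,\\
f_1&:=(\tau+1)^2+6(\tau+1)t+3(\tau-1)(\tau-3)t^2,\\
f_2&:=(\tau+1)(\tau+3)+6(\tau-1)t+3(\tau-1)^2t^2,\\
g_1&:=(\tau+3)+12t+3(\tau-1)t^2,\\
g_2&:=(\tau+1)+12t+3(\tau-3)t^2.
\end{align*}
Multiplying out, we get
\begin{align*}
q^2&=(\tau+3)^2+12(\tau+3)t+6(\tau^2-3)t^2+36(\tau-3)t^3+9(\tau-3)^2t^4,\\
f_1f_2&=(\tau+1)^3(\tau+3+12t)+6(\tau^4-1)t^2
+9(\tau-1)^3\big(4t^3+(\tau-3)t^4\big).
\end{align*}
A comparison of coefficients gives the four identities
\begin{align*}
(\tau-1)^3q^2-(\tau-3)f_1f_2&=16\,\tau g_1, &
f_1g_1-f_2g_2&=192\,t^2,\\
(\tau+1)^3q^2-(\tau+3)f_1f_2&=-48\,\tau t^2g_2, &
3t^2f_1+f_2+18\,tq&=g_1g_2.
\end{align*}
We substitute
$$x=tq,\qquad v_1=\frac{3t^2f_1}{(\tau+1)^3},\qquad
v_2=-\frac{f_2}{(\tau-1)^3}.$$
The four identities then yield
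\begin{align*}
X_1&=\frac{16\,\tau t^2g_1}{(\tau-1)^3}, &
v_2X_2-v_1X_1&=-\frac{48\cdot192\,\tau t^6}{(T-1)^3},\\
X_2&=-\frac{48\,\tau t^4g_2}{(\tau+1)^3}, & h&=g_1g_2.
\end{align*}
So the right-hand side of (\ref{eqnBX}) vanishes identically in $t$. The
resulting map is not constant, because $x/v_2$ has a simple zero at $t=0$.
\end{proof}

\section{The Node of the Cubic}\label{secCubic}

Suppose that there are constants $s\ne0$ and $c$ with
\begin{equation}\label{eqnsc}
a=-2s-c^2,\qquad b=-s^2,\qquad e=2sc.
\end{equation}
In the chart $z=1$ we can use $x$ and $Q=x^2-w$ as coordinates. Then
\begin{equation}\label{eqnA}
A=(1-sQ)^2-Q\,(sx+c)^2,
\end{equation}
and $A$ has a node at $x=-c/s$, $Q=1/s$.

The equations (\ref{eqnsc}) imply $(4ab-e^2)^2+64b^3=0$. For the constants
(\ref{eqnT}), the numerator of this expression is a constant multiple of
$T(T-1)^3\big((T-6)^3+189\big)$. This explains our choice
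$$T:=6-3\theta,\qquad\text{where }\theta^3=7.$$
For the proof we only need to know that this value works, which we check
directly. We have $8T/(T-9)=5+3\theta-3\theta^2$, and (\ref{eqnT}) becomes
\begin{equation}\label{eqntheta}
\begin{gathered}
\sigma=6\theta^2-12\theta-2,\qquad
\rho=\tfrac13\,(90\theta^2+289\theta-881),\\
a=3\theta^2-9\theta+3,\qquad b=27-3\theta-6\theta^2,\qquad e=48-24\theta.
\end{gathered}
\end{equation}
Take $s:=(\theta-1)^2$ and $c:=3+\theta-\theta^2$. Then
$$s^2=6\theta^2+3\theta-27,\qquad c^2=-5\theta^2+13\theta-5,\qquad
sc=24-12\theta,$$
so (\ref{eqnsc}) holds.

\section{The Plane Curve over $\dF_{11}$}

It remains to verify (\ref{eqnstar}) and to exclude singularities of $G$ which
are worse than nodes. Both conditions are open, so one prime is enough. We have
$6^3\equiv7$ modulo $11$, and $\theta\mapsto6$ sends the constants of section
\ref{secCubic} to
$$\sigma=-1,\quad\rho=4,\quad a=b=2,\quad e=3,\quad s=3,\quad c=6$$
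in $\dF_{11}$. Thus $l=2(z+w)$ and $m=-3(z+w)$.

\begin{Lem}\label{lem11}
For these constants, (\ref{eqnstar}) holds and $G$ is a nodal curve over
$\overline{\dF}_{11}$.
\end{Lem}
\begin{proof}
We have $z^2-lw=(z-6w)(z-7w)$. The form $w^2-mz=3z^2+3zw+w^2$ has discriminant
$8$, which is not a square in $\dF_{11}$. So (\ref{eqnstar}) holds, and $A$ and
$B$ are irreducible by lemma \ref{lemirr}.

\emph{The cubic.} By (\ref{eqnA}), $A$ has a node at $(x:z:w)=(-2:1:0)$. An
irreducible cubic has no second singular point.

\emph{The quartic.} In the chart $w=1$, formula (\ref{eqnB}) gives
$$B=x^4-2(z+1)x^3+(6z^2+2z+6)x^2+(2z^2+2z-3)x+3z^4-3z^3+3z-2.$$
Let $\beta$ satisfy $\beta^3+3\beta^2+4\beta-3=0$. This cubic has no root in
$\dF_{11}$, so $\beta$ has degree $3$ over $\dF_{11}$. At the point
$(x,z)=(\beta^2-3,\beta)$ we have
$$x^2=-\beta^2+4\beta,\qquad x^3=-3\beta^2+\beta-1,\qquad
z^4=5\beta^2+4\beta+2.$$
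Substitution gives $B=B_x=B_z=0$ and
$$B_{xx}=2\beta^2+4\beta+1,\qquad B_{xz}=4\beta^2-\beta-4,\qquad
B_{zz}=6\beta^2+8\beta-1.$$
Hence $B_{xx}B_{zz}-B_{xz}^2=2\beta^2-3\beta-2\ne0$. The three choices of
$\beta$ give three nodes, and an irreducible quartic has no further singular
point.

\emph{The intersection.} As $B(-2,1,0)=4$, the quartic does not pass through the
node of $A$. Put $X:=t^2-2t-4=(t-5)(t+3)$. By (\ref{eqnA}), the normalization of
$A$ is given by
$$x=tX,\qquad z=t^2,\qquad w=X^2-t^4=-4t^3-4t^2+5t+5.$$
Under this substitution $Q=t^6$ and
$$B_1=3t^9+4t^8+3t^6+2t^5+6t^3-2t^2+t+4.$$
So (\ref{eqnQB}) gives $B=X\,(X^5-6tB_1)=5X\Psi$, where
$$\Psi:=t^{10}+2t^9+4t^8-3t^7-2t^6+t^3-2t^2-2t+2.$$
The Euclidean algorithm for $\Psi$ and $\Psi'$ has the following remainders,
made monic:
$$t^6+4t^5-3t^3-2t^2-3t+1,\quad t^4+t^3+3t^2+5t-3,\quad t^2-2t+4,\quad
t-4,\quad 1.$$
Moreover, $\Psi(5)=6$ and $\Psi(-3)=8$. Thus $X\Psi$ has $12$ distinct roots.
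None of them maps to the node of $A$, so $A$ and $B$ meet in $12$ distinct
points. By B\'ezout's theorem both curves are smooth at these points and cross
transversally.
\end{proof}

\section{The Equation of the $100$-nodal Septic}

\begin{Thm}[$100$-nodal Septic]\label{thm100}
Let $\theta\in\dC$ satisfy $\theta^3=7$, and put
\begin{gather*}
r:=x^2+y^2,\qquad Q:=r-zw,\qquad e:=48-24\theta,\\
l:=(3\theta^2-9\theta+3)\,z+(27-3\theta-6\theta^2)\,w,\\
m:=\frac{3\,\big((6\theta^2-12\theta-2)\,w-z\big)}{90\theta^2+289\theta-881}.
\end{gather*}
Then the surface of degree $7$ in $\dP^3(\dC)$ defined by
\begin{align*}
S={}&(z^3+lQ)\,\big(r^2+rzw+z^2w^2-lw^3-m\,(z^3+lQ)\big)\\
&+e^2\,rQ\,(w^3+mQ)-e\,\big(x^7-21x^5y^2+35x^3y^4-7xy^6\big)
\end{align*}
has exactly $100$ singular points, and all of them are nodes.
\end{Thm}
\begin{proof}
This is the surface (\ref{eqnS}) for the constants (\ref{eqntheta}). Let
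$\mathcal O$ be the localization of $\dZ[\theta]$ at the maximal ideal
$(11,\theta-6)$. The numbers $3$, $\rho$ and $e$ are units of $\mathcal O$. So
$G$ has coefficients in $\mathcal O$, and it reduces to the curve of lemma
\ref{lem11}. Condition (\ref{eqnstar}) is the non-vanishing of a discriminant,
and therefore it holds over $\dC$.

Let $Z\subset\dP^2_{\mathcal O}$ be the closed subscheme defined by $G$, its
first partial derivatives and the $2\times2$ minors of its Hessian matrix. In
each geometric fibre, the points of $Z$ are the singular points of $G$ which are
not nodes. The closed fibre of $Z$ is empty by lemma \ref{lem11}. As $Z$ is
proper over the local ring $\mathcal O$, it is empty. Hence the complex curve
$G=AB$ is nodal.

By lemma \ref{lemirr}, $A$ and $B$ are irreducible. The cubic $A$ has one node
by section \ref{secCubic}. The quartic $B$ is nodal, and it is rational by lemma
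\ref{lemrat}, so it has three nodes. Since $G$ is nodal, $A$ and $B$ meet in
$12$ further points. Thus $G$ has $16$ nodes, and by lemma \ref{lemirr} exactly
two of them lie on the axis. By lemma \ref{lemred}, $S$ is nodal with
$7\cdot14+2=100$ nodes.
\end{proof}

\section{Septics with a Symmetry of Order $7$}

We now show that no other choice of family, and no other action of a group of
order $7$, gives more nodes. We use the following result of Dimca
\cite[cor.~1.3]{dimca} (see also \cite{kloosterman}): the nodes of a nodal
surface of degree $d>2$ in $\dP^3(\dC)$ impose independent conditions on the
forms of degree $d+\lfloor d/2\rfloor-3$. For $d=7$ these are the forms of
degree $7$.

\begin{Thm}\label{thmopt}
The largest number of nodes of a nodal septic in $\dP^3(\dC)$ which is invariant
under a projective transformation of order $7$ is exactly $100$.
\end{Thm}
\begin{proof}
By theorem \ref{thm100} we only have to prove the upper bound. Let $f=0$ be such
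a septic. In suitable coordinates the transformation is
$g=\mathrm{diag}(\zeta^{w_0},\dots,\zeta^{w_3})$, with weights $w_i\in\dZ/7$
which are not all equal. The weights define a $\dZ/7$-grading on the
$120$-dimensional space $V$ of septic forms, and $f$ is homogeneous of some
weight $\chi$. Suppose that the nodes consist of $N$ orbits of length $7$ and
$j$ fixed points.

Let $J\subset V$ be spanned by the $16$ forms $x_i\,\partial f/\partial x_k$,
which have the weights $\chi+w_i-w_k$. These forms are linearly independent.
Otherwise the surface would have infinitely many automorphisms, which is
impossible because it is of general type.

By Dimca's result, evaluation at the nodes is a surjection $V/J\to\dC^{7N+j}$.
We lift the nodes to $\dC^4$ in such a way that each orbit of length $7$ lifts
to an orbit of $g$. Then the surjection is equivariant. Each orbit of length $7$
contributes the regular representation. Each fixed node contributes the trivial
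one, because $\zeta^{7w_i}=1$. Let $\kappa$ be the number of pairs $(i,k)$ with
$w_i=w_k$. Comparing dimensions, we get
\begin{equation}\label{eqnineq}
7N\le104,\qquad N\le\dim V_\chi-\kappa,\qquad
N+j\le\dim V_0-\dim J_0.
\end{equation}

We may permute the weights, add a constant to them and multiply them by a unit.
This leaves the following cases:
\begin{center}
\begin{tabular}{|c|c|ccccccc|}
\hline
weights & $\kappa$ & \multicolumn{7}{c|}{$\dim V_0,\dots,\dim V_6$}\\
\hline\hline
all distinct & 4 & 18 & 17 & 17 & 17 & 17 & 17 & 17\\
$(0,0,1,2)$ & 6 & 19 & 17 & 19 & 17 & 18 & 15 & 15\\
$(0,0,1,3)$ & 6 & 20 & 17 & 17 & 19 & 16 & 15 & 16\\
$(0,0,1,6)$ & 6 & 22 & 18 & 16 & 15 & 15 & 16 & 18\\
$(0,0,1,1)$ & 8 & 16 & 14 & 18 & 20 & 20 & 18 & 14\\
$(0,0,0,1)$ & 10 & 37 & 28 & 21 & 15 & 10 & 6 & 3\\
\hline
\end{tabular}
\end{center}
The last five rows are counts of monomials. For the first row, note that
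$\prod_i(1-\zeta^{w_i}t)^{-1}$ is a cubic polynomial with constant term $1$,
divided by $1-t^7$. So every non-trivial power of $g$ has trace $1$ on $V$.

In the last row, (\ref{eqnineq}) gives $j\le37$, and we have $N\le\dim V_6=3$.
Thus $7N+j\le58$.

A line contains at most $6$ nodes, because some partial derivative of $f$ does
not vanish identically on it. In the fifth row the fixed locus of $g$ consists
of two lines. So $j\le12$ and $N\le20-8$, and $7N+j\le96$.

In the first four rows the fixed locus consists of four points, or of a line and
two points, so $j\le8$. If $N\le13$, then $7N+j\le99$. Otherwise (\ref{eqnineq})
gives $N=14$ and $\dim V_\chi\ge14+\kappa$. By the table this forces $\chi=0$.
Then $\dim J_0=\kappa$ and $N+j\le\dim V_0-\kappa\le16$. Hence $j\le2$ and
$7N+j\le100$.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{thm100} and Varchenko's bound \cite{varchenko} give:
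\begin{Cor}
$$100\le\mu(7)\le104.$$
\end{Cor}

By \cite[thm.~1.4]{dimca}, the variety of nodal septics with exactly $k$ nodes
is smooth of pure dimension $119-k$ whenever it is not empty. So our surface can
be deformed without losing a node:
\begin{Cor}
The nodal septics in $\dP^3(\dC)$ with exactly $100$ nodes form a non-empty
smooth variety of dimension $19$. Up to projective equivalence they depend on
$4$ parameters.
\end{Cor}

For $\theta=\sqrt[3]7\in\dR$ the equation of $S$ is real. We make no claim that
all its nodes are real, and a numerical evaluation indicates that some are not.
Whether a septic can have $100$ real nodes remains open, as does the existence
of a septic with more than $100$ nodes. By theorem \ref{thmopt}, a surface of
the latter kind has no projective automorphism of order $7$.

\end{document}
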